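\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{con}[defi]{Conjecture}
\newtheorem{cor}[defi]{Corollary}

\title{Edge-coloring $4$-regular graphs with no Petersen-minor on the torus, the Klein bottle and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $4$-graph is a $4$-regular graph in which at least four edges leave every odd set of vertices. It is conjectured that $4$-graphs with no Petersen-minor are $4$-edge colorable, and this is known in the plane and in the projective plane. We prove it for all surfaces of Euler genus at most $3$. More generally, a minimum counterexample of order $n$ has Euler genus at least $2+n/13$.
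\end{abstract}

\section{Introduction}\label{Sec: Intro}

Graphs are finite and loopless, and parallel edges are allowed. We write $G_s$ for the simple graph underlying $G$. If $u$ and $v$ are joined by exactly $k$ edges, then $uv$ is a \emph{$k$-edge}. Triangles and longer circuits are taken in $G_s$. An edge is \emph{plain} if it is a $1$-edge and lies in no triangle.

For $X\subseteq V(G)$, the \emph{cut} $\partial_G(X)$ consists of the edges with exactly one end in $X$, and $G/X$ arises by identifying the vertices of $X$ and deleting loops. The cut is \emph{odd} if $|X|$ is odd. It is \emph{non-trivial} if both $X$ and its complement have more than one vertex. An \emph{$r$-graph} is an $r$-regular graph all of whose odd cuts have at least $r$ edges. It is \emph{class $1$} if it has a proper $r$-edge coloring, and \emph{class $2$} otherwise.

The \emph{Euler genus} of a surface with Euler characteristic $\chi$ is $2-\chi$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. We follow \cite{MT} for embeddings. The length of the facial walk of a face $f$ is $d(f)$, and $f$ is a \emph{$k$-face} if $d(f)=k$.

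Seymour \cite{Sey} conjectured that planar $r$-graphs are class $1$. For $r=3$ this is the 4-Color-Theorem, and the cases $4\le r\le 8$ are settled in \cite{CEKS,CES,DKK,Gue}. The following stronger statement is ascribed to Seymour in \cite{Gue}.

\begin{con}\label{Conj: Petersen}
Every $r$-graph with no Petersen-minor is class $1$.
\end{con}

The case $r=3$ goes back to Tutte \cite{Tut}. Robertson, Seymour and Thomas \cite{RST1,RST2} reduced it to doublecross graphs and apex graphs. Edwards, Sanders, Seymour and Thomas \cite{ESST} treated the former. Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar and Sonobe \cite{apex} recently treated the latter.

\begin{theo}[\cite{ESST,apex,RST1,RST2}]\label{Thm: cubic}
Every bridgeless cubic graph with no Petersen-minor is $3$-edge colorable.
\end{theo}

For $r\ge4$, Ma, Steffen, Wolf and Zhang \cite{MSWZ} studied equivalent forms of these conjectures. The work closest to ours is that of Kidner, Steffen and Yu \cite{KSY}, who proved Conjecture~\ref{Conj: Petersen} for projective planar $r$-graphs with $r\in\{4,5\}$. Their proof depends on the Euler characteristic being positive. For $r=4$ we reach surfaces on which it is zero or negative.

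\begin{theo}\label{Thm: main}
Every $4$-graph with no Petersen-minor and Euler genus at most $3$ is class~$1$.
\end{theo}

This covers the torus, the Klein bottle and the sphere with three crosscaps. It also covers graphs with crossing number at most $3$. We deduce it from a statement about all surfaces.

Call a class $\mathcal C$ of graphs \emph{admissible} if it is closed under taking minors and under adding parallel edges, and every $3$-graph in $\mathcal C$ is class $1$. A \emph{minimum counterexample} in $\mathcal C$ is a class $2$ $4$-graph in $\mathcal C$ that has as few vertices as possible and, subject to this, as many $2$-edges as possible.

\begin{theo}\label{Thm: genus}
Let $G$ be a minimum counterexample in an admissible class, and let $n=|V(G)|$. Then $n\ge14$, and the Euler genus of $G$ is at least $2+n/13$.
\end{theo}

By Theorem~\ref{Thm: cubic}, the graphs with no Petersen-minor and Euler genus at most $3$ form an admissible class. Since $2+14/13>3$, Theorem~\ref{Thm: genus} implies Theorem~\ref{Thm: main}. These results fall short of Conjecture~\ref{Conj: Petersen}: we do not settle the case $r=4$ in general, and we prove nothing for $r\ge5$.

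The outline of the proof is Guenin's \cite{Gue}, in the form used in \cite{KSY}. A local reduction gives an almost proper coloring, and each color then has a \emph{mate}, a cut that consists almost entirely of edges of that color. Our three reductions, for $2$-edges, triangles and circuits of length $4$, are those of \cite{KSY}. The new step is to play the mates against each other by permuting colors on one side of a mate. Counting mates alone gives four distinguished edges on every path around a $2$-edge or a triangle. Permuting raises this number to seven, and the argument does not refer to an embedding.

Section~\ref{Sec: circuits} proves these structural results. Section~\ref{Sec: discharging} contains the discharging argument, and Section~\ref{Sec: remarks} has some closing remarks.

\subsection{Minimum counterexamples}

From now on, $G$ is a minimum counterexample in an admissible class $\mathcal C$, and $n=|V(G)|$. The next two lemmas are standard; compare \cite{Gue,KSY}.

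\begin{lem}\label{Lem: basic}
The graph $G$ has the following properties.
\begin{enumerate}
\item $G$ is connected, $n$ is even, and $n\ge6$.
\item Every non-trivial odd cut has at least $6$ edges.
\item Any two vertices are joined by at most two edges, no vertex is incident with two $2$-edges, and no triangle contains a $2$-edge. In particular, $G_s$ has minimum degree at least $3$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Every component of a $4$-graph is a $4$-graph of even order, so $G$ is connected by minimality. A $4$-graph on two vertices is class $1$. In a regular graph on four vertices, complementary pairs of vertices are joined by equally many edges, so such a graph is class $1$ as well.

2. All cuts of $G$ have even size. Suppose that $\partial_G(X)$ is a non-trivial odd cut with $4$ edges. Some component of $G[X]$ has odd order, and it is incident with all four of these edges. As $G$ is connected, $G[X]$ has no other component. In the same way $G-X$ is connected. Hence $G/X$ and $G/(V(G)\setminus X)$ are $4$-graphs in $\mathcal C$ with fewer vertices, and both are class $1$. In either coloring the edges of $\partial_G(X)$ have four different colors. After renaming colors, the two colorings combine to a proper $4$-edge coloring of $G$, a contradiction.

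3. By 1 and 2, any three vertices span at most $(12-6)/2=3$ edges. Together with the connectivity of $G$, this gives all the assertions.
\end{proof}

\begin{lem}\label{Lem: mate}
For every perfect matching $M$ of $G$ there is an odd set $X$ with $|\partial_G(X)\setminus M|=1$.
\end{lem}

\begin{proof}
The cubic graph $G-M$ belongs to $\mathcal C$ and is not $3$-edge colorable. So it is not a $3$-graph. Its odd cuts have odd size, and hence one of them is a single edge.
\end{proof}

\section{Short circuits}\label{Sec: circuits}

\subsection{$2$-edges and triangles}

We treat $2$-edges and triangles together.

\begin{defi}\label{Def: pair}
A \emph{reducing pair} $(u,K)$ is of one of the following two kinds.
\begin{enumerate}[(i)]
\item $K=\{v\}$, and $uv$ is a $2$-edge.
\item $K=\{y,z\}$, $uyz$ is a triangle, and $u$ is incident with no $2$-edge.
\end{enumerate}
\end{defi}

Fix a reducing pair $(u,K)$. Let $G_0$ be obtained from $G$ by deleting the edges with both ends in $K\cup\{u\}$. Each vertex of $K\cup\{u\}$ has degree $2$ in $G_0$. By Lemma~\ref{Lem: basic}, $u$ has two distinct neighbors $u_1,u_2$ in $G_0$. In case (i), $v$ has two distinct neighbors $v_1,v_2$ in $G_0$, and they differ from $u_1$ and $u_2$.

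A \emph{near-coloring} is a map $c\colon E(G_0)\to\{1,2,3,4\}$ with the following properties.
\begin{itemize}
\item Every vertex outside $K\cup\{u\}$ is incident with all four colors.
\item The two edges at $u$ have the same color, denoted by $c(u)$.
\item In case (i), the two edges at $v$ have the same color, denoted by $c(v)$.
\item In case (ii), the four edges at $y$ and $z$ have four different colors.
\end{itemize}

\begin{lem}\label{Lem: existence}
There is a near-coloring.
\end{lem}

\begin{proof}
Form $G'$ from $G_0$ as follows. Replace the path $u_1uu_2$ by a new edge $u_1u_2$. In case (i), also replace $v_1vv_2$ by a new edge $v_1v_2$. In case (ii), identify $y$ and $z$. Then $G'$ is a $4$-regular minor of $G$ with $n-2$ vertices. We show that it is a $4$-graph. Let $X\subseteq V(G')$ be odd.

In case (i), we may pass to the complement and assume that $X$ contains at most two of $u_1,u_2,v_1,v_2$. In case (ii), we may assume that $X$ does not contain the identified vertex. So $X$ is also an odd subset of $V(G)$.

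We have $|\partial_{G'}(X)|=|\partial_G(X)|\ge4$, unless $X$ contains both $u_1,u_2$ or, in case (i), both $v_1,v_2$. In these remaining cases $\partial_G(X)$ is non-trivial, and $|\partial_{G'}(X)|=|\partial_G(X)|-2\ge4$ by Lemma~\ref{Lem: basic}.

By minimality, $G'$ has a proper $4$-edge coloring. Giving each replaced path the color of the corresponding new edge yields a near-coloring.
\end{proof}

Given a near-coloring and a color $i$, a set $X\subseteq V(G)$ is an \emph{$i$-set} if $u\in X$, $X\cap K=\emptyset$, and every edge of $\partial_{G_0}(X)$ has color $i$. The cuts of $i$-sets play the role of Guenin's mates.

\begin{lem}\label{Lem: i-set}
For every near-coloring $c$ and every color $i$ there is an $i$-set $X$ such that one of the following holds:
\begin{enumerate}
\item $X=\{u\}$;
\item $K=\{v\}$ and $X=V(G)\setminus\{v\}$;
\item every edge of $\partial_{G_0}(X)$ is plain in $G$.
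\end{enumerate}
\end{lem}

\begin{proof}
If $i=c(u)$, take $X=\{u\}$. If $K=\{v\}$ and $i=c(v)$, take $X=V(G)\setminus\{v\}$.

Otherwise $c^{-1}(i)$ is a matching that misses only $u$ and one vertex of $K$. Adding one edge between these two vertices gives a perfect matching $M$ of $G$. Choose $X$ as in Lemma~\ref{Lem: mate}. Passing to the complement, we may assume that $u\in X$. Put $X_0=X\setminus(K\cup\{u\})$.

Consider case (i). For each color $j$, the number of edges of color $j$ in $\partial_{G_0}(X)$ has the parity of $|X_0|$. If $v\in X$, then $|X_0|$ is odd. Each of the three colors other than $i$ then occurs in $\partial_G(X)\setminus M$, which is impossible. So $v\notin X$.

Consider case (ii), and let $k_j\in K$ be the vertex incident with color $j$. The number of edges of color $j$ in $\partial_{G_0}(X)$ has the parity of $|X_0|+|X\cap\{k_j\}|$. If $K\subseteq X$, then $|X_0|$ is even, and again three colors occur in $\partial_G(X)\setminus M$. If $X$ contains exactly one vertex of $K$, say $y$, then $|X_0|$ is odd. In that case $\partial_G(X)$ contains $yz$ and an edge of each of the two colors at $z$. At least two of these three edges are not in $M$, which is impossible. So $X\cap K=\emptyset$.

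In both cases, $\partial_G(X)$ contains the two edges between $u$ and $K$, and only one of them is in $M$. All its other edges therefore lie in $M$, and $X$ is an $i$-set.

We have now found an $i$-set for every color. Consequently,
\begin{equation}\label{Eq: four}
\text{every path from $u$ to $K$ in $G_0$ has at least four edges.}
\end{equation}

It remains to verify 3 for the set $X$ just constructed. Suppose that $e\in\partial_{G_0}(X)$ is not plain. Then $e$ lies in a $2$-edge or in a triangle, and this contains a second edge $e'$ of $\partial_G(X)$, adjacent to $e$. As $c^{-1}(i)$ is a matching, $e'\notin E(G_0)$. Thus $e'=uk$ for some $k\in K$. Since $i\ne c(u)$, the edge $e$ is not incident with $u$. So $e=tk$ with $t\in X\setminus\{u\}$, and $utk$ is a triangle. The path $utk$ lies in $G_0$, contrary to \eqref{Eq: four}.
\end{proof}

Let $X$ be an $i$-set, and let $\pi$ be a permutation of the colors that fixes $i$. Applying $\pi$ to all edges of $G_0$ with both ends in $X$ gives another near-coloring. Indeed, the colors of all edges at a vertex of $X$ are permuted by $\pi$, and nothing changes at the other vertices. Likewise we may apply $\pi$ to all edges with no end in $X$. Under either operation, a $j$-set remains a $j$-set whenever $\pi$ fixes $j$.

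Let $P$ be a path in $G_0$ that starts at $u$ and meets $K$ exactly in its last vertex. The \emph{active} edges of $P$ are its plain edges, its first edge and, in case (i), its last edge. All active edges are $1$-edges of $G$.

\begin{lem}\label{Lem: seven}
Every such path $P$ has at least seven active edges.
\end{lem}

\begin{proof}
Suppose that the active edges are $e_1,\dots,e_s$, in order from $u$, and that $s\le6$. For a near-coloring $c$ write $c_k=c(e_k)$. Call $k$ a \emph{pivot} of $c$ if there is a $c_k$-set $X$ with $\partial_{G_0}(X)\cap E(P)=\{e_k\}$. At a pivot $k$, any permutation fixing $c_k$ may be applied to $c_1,\dots,c_{k-1}$, or to $c_{k+1},\dots,c_s$. The result is again the sequence of a near-coloring.

Every near-coloring has the following three properties.
\begin{enumerate}[(a)]
\item All four colors occur in $c_1,\dots,c_s$.
\item If a color $i$ occurs at most twice in $c_1,\dots,c_s$, then there is a pivot $k$ with $c_k=i$.
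\item If $k$ is a pivot, then one of the sequences $c_1,\dots,c_{k-1}$ and $c_{k+1},\dots,c_s$ contains all three colors other than $c_k$.
\end{enumerate}
For (a) and (b), take the $i$-set of Lemma~\ref{Lem: i-set}. Its cut meets $P$ in an odd number of edges, all of which are active and have color $i$.

For (c), suppose that a color $a\ne c_k$ is missing before $k$ and a color $b\ne c_k$ is missing after $k$. Apply a permutation that fixes $c_k$ and maps $a$ to $b$ to the part before $k$. Then $b$ does not occur at all, contrary to (a).

The rest of the proof uses only these properties and the two recoloring operations, so it is symmetric under reversing the sequence. By (a), $s\ge4$.

\medskip\noindent
\emph{Case 1: $s=4$.} By (a) and (b), $2$ is a pivot. This contradicts (c).

\medskip\noindent
\emph{Case 2: $s=5$.} Every color occurs at most twice, so there are four pivots with different colors. By (c), they are $1,2,4,5$. Applying (c) at $2$ gives $c_3=c_1$, and applying it at $4$ gives $c_3=c_5$. This contradicts $c_1\ne c_5$.

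\medskip\noindent
\emph{Case 3: $s=6$.} We first show that $3$ is not a pivot of any near-coloring. Suppose it is. By (c), $c_4,c_5,c_6$ are the three colors other than $c_3$. Permuting before $3$, we can arrange that $c_1,c_2\in\{c_3,c_4,c_6\}$. Now $c_5$ occurs only once, so $5$ is a pivot. Exchange the colors $c_4$ and $c_6$ after $5$. This permutation fixes $c_3$, so $3$ is still a pivot. But each side of $3$ now has at most two colors, contrary to (c). By symmetry, $4$ is never a pivot either.

At least three colors occur at most twice, so at least three of $1,2,5,6$ are pivots. By symmetry we may assume that $2$ is a pivot. By (c), the sequence $c_3,\dots,c_6$ contains the three colors other than $c_2$.

Let $j\in\{3,4\}$, and suppose that $c_j\ne c_2$ and that $c_j$ occurs only once in $c_3,\dots,c_6$. Permuting before $2$ if necessary, we can arrange that $c_1\ne c_j$. Then $j$ is a pivot by (b), which we have excluded.

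At least two of the three colors other than $c_2$ occur exactly once in $c_3,\dots,c_6$. By the previous paragraph, they are $c_5$ and $c_6$, and the third color is $c_3=c_4$. Permuting before $2$, we can arrange that $c_1\in\{c_2,c_3\}$. Now $c_5$ occurs only once, so $5$ is a pivot. Only the colors $c_2$ and $c_3$ occur before it, and only one color occurs after it. This contradicts (c).
\end{proof}

\begin{cor}\label{Cor: long}
\leavevmode
\begin{enumerate}
\item Let $T$ be a triangle. If a path of $G-E(T)$ joins two distinct vertices of $T$ and uses only $1$-edges, then it has length at least $7$.
\item If a circuit of $G_s$ contains a $2$-edge, or shares an edge with a triangle other than itself, then it has length at least $8$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Passing to a subpath, we may assume that no inner vertex of the path lies in $T$. Let $u$ be an end of the path. It is incident with three $1$-edges, and hence with no $2$-edge. So $(u,V(T)\setminus\{u\})$ is a reducing pair, and Lemma~\ref{Lem: seven} applies.

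2. If the circuit contains a $2$-edge $uv$, apply Lemma~\ref{Lem: seven} to $(u,\{v\})$ and the rest of the circuit. Otherwise the circuit contains an edge of the triangle and a path as in 1.
\end{proof}

\subsection{Circuits of length $4$}

\begin{lem}\label{Lem: square}
Let $C$ be a circuit of length $4$ in $G_s$. Every path of $G-E(C)$ joining two distinct vertices of $C$ has length at least $4$. In particular, two distinct circuits of length $4$ share no edge.
\end{lem}

\begin{proof}
Let $C=v_1v_2v_3v_4$. By Corollary~\ref{Cor: long}, its edges are $1$-edges. Form $G'$ by deleting $v_2v_3$ and $v_4v_1$ and doubling $v_1v_2$ and $v_3v_4$. For $X\subseteq V(G)$ let
\[
\Delta(X)=|\partial_{G'}(X)|-|\partial_G(X)|.
\]
Then $|\Delta(X)|\le2$, and $\Delta(X)=2$ only if $X$ separates $\{v_1,v_4\}$ from $\{v_2,v_3\}$.

The graph $G'$ is $4$-regular, so it is a $4$-graph by Lemma~\ref{Lem: basic}. It belongs to $\mathcal C$ and has more $2$-edges than $G$. Hence it has a proper $4$-edge coloring $c$.

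Suppose that some color appears on both $v_1v_2$ and $v_3v_4$. Replacing these two edges by $v_2v_3$ and $v_4v_1$ then gives a proper $4$-edge coloring of $G$, a contradiction. So the four edges forming the two new $2$-edges have four different colors.

Fix a color $i$. After identifying each added edge with its original, $c^{-1}(i)$ is a perfect matching $M$ of $G$. Choose $X$ as in Lemma~\ref{Lem: mate}. The number of edges of $\partial_{G'}(X)$ whose color is not $i$ equals $1+\Delta(X)$. This number is at least $3$, because every color class meets every odd cut. Hence $\Delta(X)=2$. The three edges in question all belong to the two new $2$-edges, so every edge of $\partial_G(X)\setminus E(C)$ has color $i$.

Thus every path of $G-E(C)$ from $\{v_1,v_4\}$ to $\{v_2,v_3\}$ contains all four colors. Rotating the labels of $C$ covers the remaining pairs of vertices.

Finally, another circuit of length $4$ sharing an edge with $C$ would contain such a path of length at most $3$.
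\end{proof}

\begin{lem}\label{Lem: order}
We have $n\ge14$.
\end{lem}

\begin{proof}
Suppose first that $G$ has a $2$-edge or a triangle. Then it has a reducing pair $(u,K)$. The graph $G_0$ contains a path from $u$ to $K$. Otherwise the vertex set $X$ of the component of $u$ in $G_0$ would satisfy $|\partial_G(X)|=2$. Then $|X|$ would be even with $|X|\ge4$, and $\partial_G(X\setminus\{u\})$ would be a non-trivial odd cut with $2$ edges.

Let $L_j$ be the set of vertices at distance $j$ from $u$ in $G_0$. By Lemma~\ref{Lem: seven}, the sets $L_0,\dots,L_6$ are non-empty and disjoint from $K$. We have $|L_1|=2$.

Suppose that $L_j=\{w\}$ for some $j$ with $2\le j\le6$, and put $X=L_0\cup\dots\cup L_{j-1}$. The cut $\partial_G(X)$ consists of the two edges from $u$ to $K$ and the edges from $w$ to $X$. It has even size, and $w$ has neighbors both inside and outside $X$. So exactly two edges join $w$ to $X$, and
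\[
|\partial_G(X)|=|\partial_G(X\cup\{w\})|=4 .
\]
Here $|X|\ge3$. At least two vertices lie outside $X\cup\{w\}$: in case (ii) these are $y$ and $z$, and in case (i) they are $v$ and one of $v_1,v_2$. One of the two cuts is therefore odd and non-trivial, contrary to Lemma~\ref{Lem: basic}. Hence $n\ge1+6\cdot2+1=14$.

Now suppose that $G$ is simple and has no triangle. If it has no circuit of length $4$ either, then $n\ge1+4+12$. Otherwise let $C$ be such a circuit. By Lemma~\ref{Lem: square}, $C$ has eight distinct neighbors outside it. They are pairwise non-adjacent, by the same lemma and the absence of triangles. Any one of them has three further neighbors, so $n\ge15$.
\end{proof}

\section{Discharging procedure}\label{Sec: discharging}

Let $g$ be the Euler genus of $G$. Take a $2$-cell embedding of $G_s$ in a surface of Euler genus $g$, and draw the second edge of each $2$-edge next to the first, so that the two bound a $2$-face. The remaining faces correspond to the faces of $G_s$, and we regard their facial walks as walks in $G_s$. These walks need not be circuits.

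Since $G_s$ has minimum degree at least $3$, the following two facts hold.
\begin{itemize}
\item[(F1)] No facial walk of $G_s$ traverses an edge and immediately returns along it.
\item[(F2)] Two edges at a vertex $x$ are consecutive at $x$ at most once, counted over all facial walks of $G_s$.
\end{itemize}
By (F1), a non-empty closed subwalk of a facial walk has length at least $3$, and it is a circuit if its length is $3$ or $4$.

Give each face $f$ the initial charge $\omega(f)=d(f)-\frac{13}{3}$. The graph $G$ has $2n$ edges, and so it has $n+2-g$ faces. Therefore
\begin{equation}\label{Eq: total}
\sum_f\omega(f)=4n-\tfrac{13}{3}(n+2-g)=\tfrac{13}{3}\Bigl(g-2-\frac{n}{13}\Bigr).
\end{equation}
It suffices to redistribute the charge so that every face has non-negative final charge $\omega'(f)$.

\subsection{Rules}

Across each of its edges, and from the face on the other side,
\begin{description}\setlength{\itemsep}{0mm}
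\item[R1] a $2$-face receives $\frac76$;
\item[R2] a $3$-face receives $\frac49$;
\item[R3] a $4$-face receives $\frac1{12}$.
\end{description}

\subsection{Non-negativity of faces}

\subsubsection*{Faces of size at most $4$}

By Corollary~\ref{Cor: long}, no $3$-face or $4$-face contains a $2$-edge. By (F2), two distinct faces of size $3$ or $4$ are bounded by distinct circuits. These circuits share no edge, by Corollary~\ref{Cor: long} and Lemma~\ref{Lem: square}. Also, no two $2$-faces are adjacent.

Thus faces of size at most $4$ send no charge. Their final charges are
\[
2-\tfrac{13}3+2\cdot\tfrac76=0,\qquad 3-\tfrac{13}3+3\cdot\tfrac49=0,\qquad 4-\tfrac{13}3+4\cdot\tfrac1{12}=0 .
\]

\subsubsection*{Faces of size at least $5$}

Let $d(f)\ge5$, and let $W$ be the facial walk of $f$. The \emph{value} of an occurrence of an edge in $W$ is $1$ minus the charge that $f$ sends across it. We must show that the values add up to at least $\frac{13}{3}$.

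An occurrence of a $2$-edge has value $-\frac16$. An occurrence of a $1$-edge has value at least $\frac59$. Its value is at least $\frac{11}{12}$ unless there is a $3$-face on the other side; in particular this holds for plain edges.

\medskip\noindent
\emph{Case 1: $W$ contains no $2$-edge.} If $f$ is adjacent to no $3$-face, then the sum of the values is at least $5\cdot\frac{11}{12}>\frac{13}3$.

So let $f$ be adjacent to a $3$-face bounded by the triangle $T$. We claim that $d(f)\ge8$. Cut $W$ at the edges of $T$. By (F2), this leaves non-empty subwalks, and their ends lie in $V(T)$.

If one of these subwalks has distinct ends, then it has length at least $7$ by Corollary~\ref{Cor: long}, and $d(f)\ge8$. Otherwise all of them are closed. Then the edges of $T$ on $W$ form a closed walk in $T$. Each of them occurs only once on $W$, so all three occur, and $d(f)\ge3+3\cdot3$.

This proves the claim, and the sum of the values is at least $8\cdot\frac59>\frac{13}3$.

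\medskip
In the remaining cases $W$ contains a $2$-edge. By (F1) and Lemma~\ref{Lem: basic}, each occurrence of a $2$-edge is followed by an occurrence of a $1$-edge. Add the value $-\frac16$ of the former to the value of the latter. The $2$-edges then have modified value $0$, every $1$-edge has modified value at least $\frac7{18}$, and every plain edge has modified value at least $\frac34$. Let $B$ be the subgraph of $G_s$ formed by the edges of $W$.

\medskip\noindent
\emph{Case 2: some $2$-edge $uv$ of $W$ is not a bridge of $B$.} Then $B-uv$ contains a path from $u$ to $v$. By Lemma~\ref{Lem: seven}, this path has seven active edges, and at least five of these are plain. Hence the sum of the modified values is at least
\[
5\cdot\tfrac34+2\cdot\tfrac7{18}=\tfrac{163}{36}>\tfrac{13}{3}.
\]

\medskip\noindent
\emph{Case 3: every $2$-edge of $W$ is a bridge of $B$.} Contracting the $1$-edges of $B$ gives a tree with at least one edge, and so with at least two leaves. Each leaf yields a closed subwalk $W'$ of $W$ that consists of $1$-edges and is preceded and followed by the same $2$-edge. By (F1), $W'$ has length at least $3$.

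If $W'$ has length at least $5$, then its unmodified values add up to at least $\frac{25}9>\frac{11}4$.

Otherwise $W'$ is a circuit of length $3$ or $4$. Suppose that a $3$-face lies on the other side of one of its edges. By Corollary~\ref{Cor: long}, this face is bounded by $W'$ itself, contrary to (F2). So the unmodified values of $W'$ add up to at least $3\cdot\frac{11}{12}=\frac{11}4$.

Only the first occurrence in $W'$ is modified. The two leaves together therefore contribute at least $2\bigl(\frac{11}4-\frac16\bigr)=\frac{31}{6}>\frac{13}3$.

\medskip
Hence $\omega'(f)\ge0$ for every face $f$. By \eqref{Eq: total}, $g\ge2+n/13$. Together with Lemma~\ref{Lem: order}, this proves Theorem~\ref{Thm: genus}, and with it Theorem~\ref{Thm: main}.

\section{Concluding remarks}\label{Sec: remarks}

The hypothesis on the Petersen-minor cannot be dropped from Theorem~\ref{Thm: main}. Doubling a perfect matching of the Petersen graph gives a class $2$ $4$-graph of Euler genus $1$; see \cite{KSY}.

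Section~\ref{Sec: circuits} uses no embedding. By Theorem~\ref{Thm: cubic}, it applies to the class of all graphs with no Petersen-minor. So if Conjecture~\ref{Conj: Petersen} fails for $r=4$, then it fails for a graph $G$ with the following properties:
\begin{itemize}
\item its circuits of length at most $4$, including those of length $2$, are pairwise edge-disjoint;
\item any other circuit through an edge of a $2$-edge or of a triangle has length at least $8$;
\item its Euler genus is at least $2+|V(G)|/13$.
\end{itemize}
The case $r=4$ would follow if every $4$-graph with the first two properties had a Petersen-minor. We do not know whether this is true, even for simple $4$-graphs of girth at least $5$.

For $r\ge5$, our argument does not carry over. A $2$-edge then no longer accounts for all the other colors of a mate. Several mates may share an edge of a given path, and Lemma~\ref{Lem: seven} has no direct analogue.

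\end{document}
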